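\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof that every nice graph is $(1,5)$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each vertex of a graph a list of $k$ real numbers and each edge a list of
$k'$ real numbers. The graph is $(k,k')$-choosable if weights can always be
picked from the lists so that adjacent vertices get different sums, where the
sum at a vertex is its own weight plus the weights of its incident edges. Wong
and Zhu conjectured that graphs without isolated edges, known as nice graphs,
are $(1,3)$-choosable. Cao showed that they are $(1,17)$-choosable, and Zhu
showed that they are $(1,5)$-choosable. This paper gives a short proof of
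Zhu's theorem. The proof takes a maximum independent set, pairs up the other
vertices by edge-disjoint paths, and differentiates the graph polynomial along
an explicit family of walks. Combinatorial Nullstellensatz is the only result
used without proof.
\end{abstract}

{\small \noindent {\bf Key words:} Total weight choosability; 1-2-3
conjecture; Combinatorial Nullstellensatz; graph polynomial.}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. For a vertex $v$, write $E(v)$ for the
set of edges at $v$, $N(v)$ for its set of neighbours and $d(v)$ for its
degree. A map $\phi:V\cup E\to\mathbb{R}$ is a {\em proper total weighting} if
\[
\phi(u)+\sum_{e\in E(u)}\phi(e)\ \ne\ \phi(v)+\sum_{e\in E(v)}\phi(e)
\qquad\text{whenever } uv\in E.
\]
If the vertex weights are all zero, the two ends of an isolated edge cannot be
distinguished. Graphs in which no component is a single edge are called
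{\em nice}. The 1-2-3 conjecture of Karo\'nski, {\L}uczak and Thomason
\cite{KLT} states that a nice graph has a proper total weighting with vertex
weights $0$ and edge weights in $\{1,2,3\}$. Kalkowski, Karo\'nski and Pfender
\cite{KKP} obtained this with edge weights in $\{1,\ldots,5\}$, and the
conjecture itself was proved by Keusch \cite{Keusch}.

Bartnicki, Grytczuk and Niwczyk \cite{BGN} asked for edge weights chosen from
arbitrary lists. Przyby{\l}o and Wo\'zniak \cite{PW} and Wong and Zhu
\cite{WZ11} put lists on the vertices as well. The graph $G$ is
{\em $(k,k')$-choosable} if, whenever each vertex $v$ has a list $L(v)$ of $k$
real numbers and each edge $e$ has a list $L(e)$ of $k'$ real numbers, some
proper total weighting takes all its values from the lists.

\begin{conjecture}[Wong and Zhu \cite{WZ11}]\label{conj}
All nice graphs are $(1,3)$-choosable.
\end{conjecture}

Wong and Zhu \cite{WZ16} proved that all graphs are $(2,3)$-choosable. With
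vertex lists of size one, the first constant bound is due to Cao \cite{Cao},
who showed that edge lists of size $17$ suffice for nice graphs. Zhu
\cite{Zhu} lowered this to $5$.

\begin{theorem}[Zhu \cite{Zhu}]\label{thm-main}
Every nice graph is $(1,5)$-choosable.
\end{theorem}

Conjecture \ref{conj} is known for some classes, such as dense Eulerian graphs
\cite{LZ}. For general nice graphs, Theorem \ref{thm-main} appears to be still
the best result; see \cite{Deng} for a recent account. The purpose of this
paper is to give a short proof of it.

Both the proof in \cite{Zhu} and the one below build a family of walks that
uses each edge at most four times. In \cite{Zhu}, a set $J$ of vertices is
deleted and induction is applied to the non-isolated edges of $G-J$. The
induction may use these edges four times, so they are of no help in dealing
with $J$. The set $J$ is then allowed to span edges, and these are handled with
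permanents, two inner products and integrals over a torus. This gives lists of
size $6$. To reach $5$, that proof goes on to study a minimum counterexample,
through reducible configurations and an orientation of an auxiliary multigraph.

The new point here is to treat $G-J$ by a direct construction that uses each of
its edges at most twice. The other two uses pay for edge-disjoint paths that
pair up the vertices of $G-J$. With these paths available, $J$ can be a maximum
independent set, and none of the steps just listed is needed.

The ingredients have the following sources. Alternating sums along walks,
taking walks twice to force a non-zero coefficient, and padding the polynomial
with extra factors come from the work of Cao \cite{Cao} and Zhu \cite{Zhu}.
Exchange arguments like those in Lemma \ref{lem-J} also occur in \cite{Zhu}.
The treatment of $G-J$ adapts the vertex-by-vertex elimination of Wong and Zhu
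\cite{WZ16}, which can be seen as an algebraic counterpart of Kalkowski's
algorithm \cite{Kal}. Lemma \ref{lem-pair} is a standard fact about $T$-joins
(cf.\ \cite{EJ}). Everything that is used is proved below, except for
Combinatorial Nullstellensatz.

\section{Algebraic total weight choosability}

Number the vertices so that $V=\{1,\ldots,n\}$. Take a variable $y_v$ for each
vertex $v$ and a variable $x_e$ for each edge $e$. Put
$s_v=\sum_{e\in E(v)}x_e$ and $s=(s_1,\ldots,s_n)$, and define
\[
Q_G(y)=\prod_{uv\in E,\ u<v}(y_u-y_v),\qquad P_G(x)=Q_G(s).
\]
Renumbering the vertices changes $P_G$ at most by a sign.

\begin{definition}
The graph $G$ is {\em algebraic $(1,b+1)$-choosable} if $P_G$ has a monomial
with non-zero coefficient in which every exponent is at most $b$.
\end{definition}

Alon's Combinatorial Nullstellensatz \cite{Alon} says the following. If a real
polynomial $f$ has degree $\sum_e K(e)$, its coefficient of
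$\prod_e x_e^{K(e)}$ is non-zero, and $L(e)$ is a set of more than $K(e)$ real
numbers for each $e$, then $f$ is non-zero at some point of $\prod_e L(e)$.

Given vertex lists $L(v)=\{c_v\}$, take $f=Q_G(s_1+c_1,\ldots,s_n+c_n)$. The
edge weights at which $f$ is non-zero are exactly those that give a proper
total weighting, and $f$ equals the homogeneous polynomial $P_G$ plus terms of
lower degree. Hence an algebraic $(1,b+1)$-choosable graph is
$(1,b+1)$-choosable.

We find monomials of $P_G$ by differentiating $Q_G$. Write
$\partial_v=\partial/\partial y_v$. For a walk $W=(w_0,w_1,\ldots,w_\ell)$ with
$\ell\ge1$, let
\[
D_W=\partial_{w_0}+(-1)^{\ell-1}\partial_{w_\ell}.
\]
Families of walks may have repeated members. For such a family $\mathcal{W}$,
let $K_{\mathcal{W}}(e)$ be the total number of times that its members traverse
the edge $e$.

\begin{lemma}\label{lem-walk}
Let $\mathcal{W}$ be a family of walks with $K_{\mathcal{W}}(e)\le b$ for all
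$e\in E$, and let $R(y)$ be a polynomial divisible by $Q_G$. If
$\bigl(\prod_{W\in\mathcal{W}}D_W\bigr)R$ is a non-zero constant, then $G$ is
algebraic $(1,b+1)$-choosable.
\end{lemma}

\begin{proof}
For any polynomial $f(y)$, the chain rule shows that
$\partial/\partial x_{uv}$ sends $f(s)$ to $(\partial_uf+\partial_vf)(s)$. By
telescoping, the operator
\[
\Delta_W=\sum_{i=1}^{\ell}(-1)^{i-1}\frac{\partial}{\partial x_{w_{i-1}w_i}}
\]
sends $f(s)$ to $(D_Wf)(s)$. So $\prod_{W\in\mathcal{W}}\Delta_W$ sends $R(s)$
to a non-zero constant. This product is a linear combination of operators
$\prod_e(\partial/\partial x_e)^{K(e)}$ with all $K(e)\le b$. One of these,
applied to $R(s)$, must be non-zero at $x=0$. For that $K$, the monomial
$\prod_e x_e^{K(e)}$ occurs in $R(s)$. Since $P_G$ divides $R(s)$, this
monomial is divisible by a monomial of $P_G$.
\end{proof}

\section{A key lemma}

In this section $J$ is an independent set of $G$ and $U=V-J$. The numbering is
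such that $J=\{1,\ldots,p\}$. For $v\in U$, let $d^+(v)$ be the number of
neighbours $u$ of $v$ with $u>v$.

\begin{definition}
A {\em link} is a path joining two distinct vertices of $J$, or a triangle
traversed from a vertex of $J$ back to that vertex. Each link has two
{\em ends}, which for a triangle lie at the same vertex. A {\em descent from}
$v\in U$ is a path from $v$ to a vertex $w<v$.
\end{definition}

\begin{lemma}[Key Lemma]\label{lem-key}
Let $\mathcal{A}$ be a family of links and $\mathcal{B}$ a family of descents
such that
\begin{enumerate}
\item[{\rm(i)}] for each $j\in J$, at least $d(j)$ ends of links in
$\mathcal{A}$ lie at $j$;
\item[{\rm(ii)}] for each $v\in U$, there are exactly $d^+(v)$ descents from
$v$ in $\mathcal{B}$;
\item[{\rm(iii)}] $2K_{\mathcal{A}}(e)+K_{\mathcal{B}}(e)\le b$ for each
$e\in E$.
\end{enumerate}
Then $G$ is algebraic $(1,b+1)$-choosable.
\end{lemma}

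The proof is given in Section \ref{sec-key}. Before that, we construct the two
families with $b=4$.

\section{Every nice graph is algebraic $(1,5)$-choosable}

Theorem \ref{thm-main} follows from its algebraic form, which is also the form
established in \cite{Zhu}.

\begin{theorem}\label{thm-alg}
Every nice graph is algebraic $(1,5)$-choosable.
\end{theorem}

We need two simple facts about graphs. Write $N_J(u)=N(u)\cap J$.

\begin{lemma}\label{lem-J}
A nice graph has an independent set $J$ such that, with $U=V-J$,
\begin{enumerate}
\item[{\rm(a)}] each $u\in U$ has $N_J(u)\neq\emptyset$ and $d(u)\ge2$;
\item[{\rm(b)}] for any two distinct non-adjacent vertices $u,v\in U$, there
are $j\in N_J(u)$ and $j'\in N_J(v)$ with $j\ne j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the maximum independent sets, let $J$ contain as many vertices of degree
$1$ as possible. By maximality, $N_J(u)\ne\emptyset$ for $u\in U$. If $u\in U$
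had degree $1$, its neighbour $j\in J$ would have degree at least $2$, as the
graph is nice. Replacing $j$ by $u$ would then contradict the choice of $J$. If
(b) failed, then $N_J(u)=N_J(v)=\{j\}$ for some $j$, and replacing $j$ by $u$
and $v$ would give a larger independent set.
\end{proof}

\begin{lemma}\label{lem-pair}
The vertices of a connected graph of even order can be partitioned into pairs,
and each pair joined by a shortest path, so that the paths are pairwise
edge-disjoint.
\end{lemma}

\begin{proof}
Choose the pairs and the paths with least total length. Suppose that two of the
paths share an edge $vw$. Write them as $(a,\ldots,v,w,\ldots,c)$ and
$(a',\ldots,v,w,\ldots,c')$. Pairing $a$ with $a'$ through $v$, and $c$ with
$c'$ through $w$, lowers the total length, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alg}]
Take $J$ and $U$ as in Lemma \ref{lem-J}, and consider each component $C$ of
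$G[U]$ with at least two vertices. If $C$ has even order, apply Lemma
\ref{lem-pair} to $C$. If $C$ has odd order, choose a leaf $q$ of a spanning
tree of $C$ and its neighbour $r$ in the tree, and apply Lemma \ref{lem-pair}
to $C-q$. In this case call $qr$ the {\em spare edge} of $C$ and $r$ its
{\em root}. Call the paths obtained from Lemma \ref{lem-pair} {\em pairing
paths}. The pairing paths and the spare edges are pairwise edge-disjoint.

Number the vertices so that $J$ comes first and each root is the smallest
vertex of its component. For each $u\in U$, list the neighbours of $u$ that are
smaller than $u$ as $u_1,\ldots,u_k$, in such a way that
\[
N_J(u)=\{u_1,\ldots,u_t\},\qquad u_{t+1}<\cdots<u_k.
\]
Here $t=t(u)\ge1$ and $k=k(u)\ge t$, and $k=t$ if $u$ is a root. Each vertex is
an end of at most one pairing path. So by Lemma \ref{lem-J}(b) we can arrange
that $u_1\ne v_1$ whenever $u$ and $v$ are the ends of a pairing path and are
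non-adjacent.

Let $\mathcal{A}$ consist of the walks
\begin{enumerate}
\item[(A1)] $(u_i,u,u_{i+1})$, for $u\in U$ and $1\le i<t(u)$;
\item[(A2)] $(u_1,u,\ldots,v,v_1)$, for each pairing path $(u,\ldots,v)$;
\item[(A3)] $(q_1,q,r,r_{t(r)})$, for each spare edge $qr$ with root $r$.
\end{enumerate}
Let $\mathcal{B}$ consist of the walks
\begin{enumerate}
\item[(B)] $(u_{i+1},u,u_i)$, for $u\in U$ and $t(u)\le i<k(u)$.
\end{enumerate}
If $u_1=v_1$ in (A2), then $u$ and $v$ are adjacent, so the pairing path, being
a shortest path, is the edge $uv$ and the walk is a triangle. Thus all members
of $\mathcal{A}$ are links. In (B) we have $u_{i+1}\in U$ and $u_i<u_{i+1}$, so
all members of $\mathcal{B}$ are descents. We check the conditions of Lemma
\ref{lem-key} with $b=4$.

\smallskip
(i) It is enough to see that each edge $uj$ with $j\in J$ is the first or last
edge of a link in $\mathcal{A}$. If $t(u)\ge2$, there is such a link in (A1).
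If $t(u)=1$, then $j=u_1$, and $u$ has a neighbour in $U$ by Lemma
\ref{lem-J}(a). So there is such a link in (A2) or (A3).

\smallskip
(ii) A vertex $v\in U$ is the start of one descent for each $u$ with
$v\in\{u_{t(u)+1},\ldots,u_{k(u)}\}$, that is, for each neighbour $u>v$.

\smallskip
(iii) Write the edge as $e=uu_i$, where $u\in U$ is its larger end, and let
$t=t(u)$. A walk in (A1) or (B) can contain $e$ only if its middle vertex is
$u$.

If $i>t$, then $e$ lies in at most two descents. It lies in at most one link,
because the pairing paths and spare edges are edge-disjoint. So
$2K_{\mathcal{A}}(e)+K_{\mathcal{B}}(e)\le 4$.

If $i\le t$, then $e$ lies in at most two walks of
$\mathcal{A}\cup\mathcal{B}$, namely at most one from each item below.
\begin{itemize}
\item If $i>1$, the link $(u_{i-1},u,u_i)$. If $i=1$, the link in (A2) whose
pairing path ends at $u$, or the link in (A3) with $q=u$. These do not both
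exist, since $q$ is on no pairing path.
\item If $i<t$, the link $(u_i,u,u_{i+1})$. If $i=t$, the descent
$(u_{t+1},u,u_t)$, or the link in (A3) with $r=u$. These do not both exist,
since a root has $k=t$.
\end{itemize}
Each of these walks contributes at most $2$, so again
$2K_{\mathcal{A}}(e)+K_{\mathcal{B}}(e)\le4$.

\smallskip
By Lemma \ref{lem-key}, $G$ is algebraic $(1,5)$-choosable.
\end{proof}

\section{Proof of Lemma \ref{lem-key}}\label{sec-key}

For $j\in J$, let $m_j$ be the number of ends of links in $\mathcal{A}$ that
lie at $j$. By (i),
\[
R=Q_G\prod_{j\in J}y_j^{\,m_j-d(j)}
\]
is a polynomial divisible by $Q_G$. Let $\mathcal{W}$ consist of two copies of
each member of $\mathcal{A}$ and one copy of each member of $\mathcal{B}$. By
(iii) and Lemma \ref{lem-walk}, it suffices to show that
$\prod_{W\in\mathcal{W}}D_W$ sends $R$ to a non-zero constant. The operators
commute, and we apply those of the links first. For $p<v\le n+1$, let
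\[
Q_v=\prod_{uw\in E,\ v\le u<w}(y_u-y_w),
\]
so that $Q_{n+1}=1$.

\medskip
\noindent{\bf The links.}
For a link $W$ of length $\ell$ from $j$ to $j'$, put
$g_W(z)=z_j+\varepsilon z_{j'}$, where $\varepsilon=(-1)^{\ell-1}$. Then
$D_W=g_W(\partial)$. Also $g_W\ne0$, because $j=j'$ only when $W$ is a
triangle, and then $\varepsilon=1$. Writing $z^{-1}=(z_j^{-1})_{j\in J}$, we
have
\[
\frac{g_W(z)}{z_jz_{j'}}=\varepsilon\,g_W(z^{-1}).
\]
So the non-zero real polynomial $g=\prod_{W\in\mathcal{A}}g_W$ satisfies
\[
\frac{g(z)^2}{\prod_{j\in J}z_j^{m_j}}=\pm\,g(z)\,g(z^{-1}).
\]
The constant term of $g(z)g(z^{-1})$ is the sum of the squares of the
coefficients of $g$. Hence the coefficient $c$ of $\prod_{j\in J}z_j^{m_j}$ in
$g^2$ is non-zero.

Since $J$ is independent,
\[
R=Q_{p+1}\prod_{j\in J}\Bigl(y_j^{\,m_j-d(j)}\prod_{u\in N(j)}(y_j-y_u)\Bigr).
\]
The factor indexed by $j$ is monic of degree $m_j$ in $y_j$, and no other
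factor involves $y_j$. The polynomial $g^2$ is homogeneous of degree
$\sum_{j\in J}m_j$. So in each of its monomials other than $\prod_j z_j^{m_j}$,
some $z_j$ has exponent greater than $m_j$, and the corresponding derivative of
$R$ is zero. Therefore
\[
\Bigl(\prod_{W\in\mathcal{A}}D_W^2\Bigr)R=g(\partial)^2R
=c\,\Bigl(\prod_{j\in J}m_j!\Bigr)\,Q_{p+1}.
\]

\medskip
\noindent{\bf The descents.}
Take $v=p+1,\ldots,n$ in turn. A descent $W$ from $v$ has
$D_W=\partial_v\pm\partial_w$ for some $w<v$, and $Q_v$ involves no variable
$y_w$ with $w<v$. By (ii), the product of the operators of the descents from
$v$ therefore sends $Q_v$ to
\[
\partial_v^{\,d^+(v)}Q_v=d^+(v)!\;Q_{v+1}.
\]
After the step $v=n$, what remains is a non-zero multiple of $Q_{n+1}=1$. This
proves Lemma \ref{lem-key}, and with it Theorems \ref{thm-alg} and
\ref{thm-main}. \qed

\end{document}
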